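\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\cO}{\mathcal O}
\newcommand{\cM}{\mathcal M}
\newcommand{\fg}{\mathfrak g}
\newcommand{\pa}{\partial}
\newcommand{\Ad}{\mathrm{Ad}}

\title[A Short Proof of Superintegrability]{A Short Proof of Superintegrability on Moduli Spaces of Flat Connections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Arthamonov and Reshetikhin that disjoint simple closed curves on a surface with boundary define a superintegrable system on the moduli space of flat $G$-connections. At a generic unitary connection, the differentials of the Hamiltonians and of the first integrals form orthogonal complements for the intersection form on twisted homology. This yields the balance of dimensions for all surfaces and all systems of curves at once. The same argument computes the rank of the Poisson bracket.
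\end{abstract}

\maketitle

\section*{Introduction}

Fix a connected complex simple algebraic group $G$ and a compact connected oriented surface $\Sigma$ of genus $g$ with $b>0$ boundary circles. This note gives a short proof that class functions of the holonomies along disjoint simple curves are the Hamiltonians of a superintegrable system on the moduli space $\cM_\Sigma^G$ of flat $G$-connections.

Superintegrability, in the sense used here, goes back to Nekhoroshev \cite{Nek}. Goldman \cite{Gol86} showed that functions attached to disjoint curves Poisson commute, and he described their flows. Arthamonov and Reshetikhin \cite[Theorem 1]{AR} proved that these flows have as many first integrals as possible. We state their theorem next; its terms are explained in sections \ref{sec:SI} and \ref{sec:Functions}.

\begin{theorem}\label{th:main}
Let $C=C_1\sqcup\dots\sqcup C_k$ be a union of disjoint simple closed curves in the interior of $\Sigma$. Let $Z_{\pa\Sigma}$, $B_C$ and $J_{\Sigma\setminus C}$ be the algebras generated by the graph functions of graphs which can be deformed into $\pa\Sigma$, $C\cup\pa\Sigma$ and $\Sigma\setminus C$ respectively. Then
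\[
Z_{\pa\Sigma}\subset B_C\subset J_{\Sigma\setminus C}\subset\cO[\cM_\Sigma^G]
\]
is an affine superintegrable system.
\end{theorem}

In \cite{AR} the curves are also required to be homotopic neither to each other nor to boundary circles. We will not need this.

The proof in \cite{AR} takes the rank of the Poisson bracket from \cite{BG,GHJW}. It treats nonseparating systems of curves through an adapted presentation of the fundamental group, treats separating ones through fiber products of representation varieties, and concludes by induction on the number of components of $\Sigma\setminus C$. For compact groups, Feh\'er and Fairon \cite{FF} have since handled families of examples by reduction of torus actions, which also provides action variables.

Our proof takes place in a single vector space, the first homology $H$ of $\Sigma$ with coefficients in the adjoint bundle of one generic connection. It has two steps.
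\begin{itemize}
\item The differentials of graph functions carried by a subset $S\subset\Sigma$ are exactly the homology classes carried by $S$ (Lemma \ref{lem:span}).
\item The classes orthogonal to all cycles on an embedded graph are exactly the classes carried by its complement (Lemma \ref{lem:dual}).
\end{itemize}
The theorem then reduces to the formula for the dimension of an orthogonal complement. There are no cases and no induction, and we never compute a stabilizer or the dimension of any of the four algebras.

The homological language is not new. Writing differentials as twisted cycles and the bracket as their intersection number is due to Goldman \cite{Gol84,Gol86}; for surfaces with boundary see \cite{GHJW,Law}, where duality accounts for the symplectic leaves. Closest to our setting is the work of Camacho-Cadena, Farre and Wienhard \cite{CFW} on closed surfaces. They extend Goldman's description to invariant functions of several holonomies, and show that the Hamiltonian vector field of such a function deforms only the supporting subsurface. This corresponds to Lemma \ref{lem:bracket} and the easy inclusion in Lemma \ref{lem:dual}. Lemma \ref{lem:dual} itself is a case of Poincar\'e--Lefschetz duality, which we prove by hand. What we add is Lemma \ref{lem:span}, an application of Weyl's unitary trick, and the deduction of Theorem \ref{th:main}.

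The note is arranged as follows. Section \ref{sec:SI} contains the definition of an affine superintegrable system. Section \ref{sec:Functions} describes graph functions and their differentials. Theorem \ref{th:main} is proved in section \ref{sec:Main}. Section \ref{sec:Count}, which the proof does not use, counts the Hamiltonians, and the conclusion comments on the scope of the argument.

\section{Affine Superintegrable Systems}\label{sec:SI}

The dimension of an algebra always means its Krull dimension. If a Poisson algebra is generated by $F_1,\dots,F_m$, the maximal rank of its bracket is the largest rank of the matrix $(\{F_i,F_j\})$ at a point of its spectrum.

\begin{definition}[\cite{AR}]
Let $A$ be the coordinate ring of an affine Poisson variety, with bracket of maximal rank $2n$. Finitely generated Poisson subalgebras $Z\subset B\subset J\subset A$ form an \textbf{affine superintegrable system} when $\{Z,A\}=\{B,J\}=0$ and
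\begin{equation}\label{eq:balance}
\dim B+\dim J-2\dim Z=2n=\dim A-\dim Z.
\end{equation}
\end{definition}

We will measure dimensions by the Jacobian criterion. If $R$ is a finitely generated algebra of regular functions on a smooth irreducible complex variety and $d_\rho R=\{d_\rho F: F\in R\}$, then $\dim d_\rho R\leqslant\dim R$ at every point $\rho$, with equality on a nonempty Zariski open set. Points of this set will be called \emph{regular} for $R$.

\section{Functions on the Moduli Space}\label{sec:Functions}

\subsection{Graph functions}\label{sec:Graph}
Choose a bouquet $\Gamma_0$ of $N=2g+b-1$ circles embedded in the interior of $\Sigma$, such that $\Sigma$ deformation retracts onto $\Gamma_0$ and $\Sigma\setminus\Gamma_0$ deformation retracts onto $\pa\Sigma$. With its vertex as the base point,
\[
\mathrm{Hom}(\pi_1(\Sigma),G)=G^N,\qquad A:=\cO[\cM_\Sigma^G]=\cO[G^N]^G.
\]
Join the base point to every other point of $\Sigma$ by a fixed path. Each path $\gamma$ then closes up to a loop, on which $\rho\in G^N$ takes a value $P_\gamma(\rho)\in G$, the parallel transport along $\gamma$. It is a word in the components of $\rho$, and $P_{\gamma_2\gamma_1}=P_{\gamma_2}P_{\gamma_1}$, where $\gamma_1$ is traversed first.

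Let $\Gamma$ be a finite oriented graph mapped to $\Sigma$, possibly disconnected, with vertex set $V$ and edge set $E$. The gauge group $G^V$ acts on $G^E$ by $x_e\mapsto h_{t(e)}x_eh_{s(e)}^{-1}$, where $e$ runs from $s(e)$ to $t(e)$. Put $P_\Gamma=(P_e)_{e\in E}:G^N\to G^E$. A \emph{graph function} of $\Gamma$ is an element of $A$ of the form
\[
F=f\circ P_\Gamma,\qquad f\in\cO[G^E]^{G^V}.
\]
By the Peter--Weyl theorem these are the linear combinations of the functions of colored graphs used in \cite{AR}. A homotopy of $\Gamma$ changes $P_\Gamma(\rho)$ by a gauge transformation, so it does not change $F$.

For $S\subset\Sigma$, let $A_S$ be the algebra generated by the graph functions of graphs in $S$. The algebras of Theorem \ref{th:main} are
\begin{equation}\label{eq:four}
Z=A_{\pa\Sigma},\qquad B=A_{C\cup\pa\Sigma},\qquad J=A_{\Sigma\setminus C},\qquad A=A_\Sigma.
\end{equation}
Each of these four sets $S$ deformation retracts onto a finite embedded graph $\Gamma$. Any graph in $S$ can then be deformed so that its vertices are vertices of $\Gamma$ and its edges are edge paths in $\Gamma$. Its graph functions thereby become graph functions of $\Gamma$, so
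\begin{equation}\label{eq:AS}
A_S=\{f\circ P_\Gamma: f\in\cO[G^E]^{G^V}\}.
\end{equation}

Let $K\subset G$ be a compact real form. We use two textbook facts \cite[Chapters 3 and 5]{OV}.
\begin{enumerate}
\item[(K1)] $K^N$ is Zariski dense in $G^N$, and $T_\rho G^N=T_\rho K^N\otimes\mathbb C$ for $\rho\in K^N$.
\item[(K2)] $\cO[G^E]^{G^V}$ has a finite set of generators which are real on $K^E$ and separate the $K^V$-orbits in $K^E$.
\end{enumerate}
Indeed, the algebra in (K2) is the complexification of the algebra of real $K^V$-invariant polynomial functions on $K^E$. The latter is finitely generated by Hilbert's theorem, and it separates orbits by Weierstrass approximation and averaging.

\subsection{The Poisson bracket}
Let $(\,,)$ be the Killing form on the Lie algebra $\fg$ of $G$, and let $\{T_i\}$ be an orthonormal basis. Suppose that a point $p$ divides an edge of $\Gamma$ as $e=e_2e_1$. For $F=f\circ P_\Gamma$ and $X\in\fg$, replace the argument $P_e$ of $f$ by $P_{e_2}\exp(\tau X)P_{e_1}$, and denote the derivative at $\tau=0$ by $D^p_XF$.

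Let $F,F'$ be graph functions of graphs $\Gamma,\Gamma'$ which meet only at transverse crossings of edges, with signs $\epsilon(p)$. The Atiyah--Bott bracket is given by \cite{FR,AMR}
\begin{equation}\label{eq:bracket}
\{F,F'\}=\sum_{p\in\Gamma\cap\Gamma'}\epsilon(p)\sum_i D^p_{T_i}F\;D^p_{T_i}F'.
\end{equation}
The inner sum is a graph function of $\Gamma\cup\Gamma'$ with a new vertex at $p$. In \cite{AR} it is written $F_{[\mathbf\Gamma\star_p\mathbf\Gamma']}$, and \eqref{eq:bracket} serves as the definition of the bracket.

\subsection{Differentials as cycles}
Fix $\rho\in G^N$ and let $\fg_\rho$ be its adjoint local system. A $1$-chain with coefficients in $\fg_\rho$ is a sum of terms $\gamma\otimes\xi$, where $\gamma$ is a path and $\xi$ is a flat section along it, so that $\xi(1)=\Ad(P_\gamma)\xi(0)$. Put
\[
H=H_1(\Sigma;\fg_\rho),\qquad H_S=\mathrm{im}\big(H_1(S;\fg_\rho)\to H\big).
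\]
Two transverse chains have the intersection number
\[
a\cdot c=\sum_p\epsilon(p)\,(\xi(p),\eta(p)),
\]
where $\xi$ and $\eta$ are the sections on the two paths crossing at $p$. This defines a skew-symmetric form on $H$. We write $\perp$ for orthogonal complements with respect to it.

Assign to $\gamma\otimes\xi$ the covector
\begin{equation}\label{eq:covector}
\big(\xi(0),\,P_\gamma^{-1}dP_\gamma\big)\in T^*_\rho G^N.
\end{equation}
This is unchanged by homotopies of $\gamma$ with fixed ends. By the Leibniz rule it is additive under subdivision of $\gamma$. Hence it vanishes on boundaries and defines a linear map $H\to T_\rho^*G^N$.

For a graph $\Gamma$ and $x=P_\Gamma(\rho)$, the rule $\sum_e e\otimes\xi_e\mapsto\sum_e(\xi_e(0),x_e^{-1}dx_e)$ identifies the cellular $1$-chains of $\Gamma$ with $T_x^*G^E$. Under this identification \eqref{eq:covector} is the pullback by $P_\Gamma$. Since $H$ is the space of cycles on $\Gamma_0$ and $P_{\Gamma_0}$ is the identity, the map $H\to T^*_\rho G^N$ is injective. We regard it as an inclusion.

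An infinitesimal gauge transformation $(X_v)\in\fg^V$ gives $x_e^{-1}\dot x_e=\Ad(x_e)^{-1}X_{t(e)}-X_{s(e)}$. A chain $a$ takes the value $\sum_v((\pa a)_v,X_v)$ on this tangent vector. Therefore
\begin{equation}\label{eq:conormal}
\pa a=0\quad\Longleftrightarrow\quad a\ \text{ vanishes on }\ T_x(G^V x).
\end{equation}

\begin{lemma}\label{lem:bracket}
We have $d_\rho A_S\subset H_S$ for every $S\subset\Sigma$, and $\{F,F'\}(\rho)=d_\rho F\cdot d_\rho F'$ for all $F,F'\in A$.
\end{lemma}

\begin{proof}
It suffices to consider graph functions $F=f\circ P_\Gamma$. As $f$ is gauge invariant, $d_xf=\sum_e e\otimes\xi_e$ is a cycle on $\Gamma$ by \eqref{eq:conormal}, and $d_\rho F$ is its class. For $p$ dividing $e=e_2e_1$,
\[
D^p_XF(\rho)=\big(\xi_e(0),\Ad(P_{e_1})^{-1}X\big)=(\xi_e(p),X).
\]
The inner sum in \eqref{eq:bracket} is thus $(\xi_e(p),\xi'_{e'}(p))$, and \eqref{eq:bracket} is the intersection number of the two cycles.
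\end{proof}

\section{Main Argument}\label{sec:Main}

\subsection{Cycles as differentials}

\begin{lemma}\label{lem:span}
Suppose that $S\subset\Sigma$ deformation retracts onto a finite embedded graph $\Gamma$. If $\rho\in K^N$ is regular for $A_S$, then $d_\rho A_S=H_S$. In particular, $\dim A_S=\dim H_S$.
\end{lemma}

\begin{proof}
Take generators $f_1,\dots,f_m$ as in (K2) and put $\Phi=(f_1,\dots,f_m)\circ P_\Gamma$. By \eqref{eq:AS} the components of $\Phi$ generate $A_S$. In view of Lemma \ref{lem:bracket}, it remains to show that $H_S$ vanishes on every vector $u\in\ker d_\rho\Phi$.

Since $\Phi$ is real on $K^N$, we may take real and imaginary parts and assume that $u\in T_\rho K^N$. The map $\Phi:K^N\to\mathbb R^m$ attains its largest rank at $\rho$, so it has constant rank near $\rho$. Hence $u$ is the velocity of a smooth curve $\rho_\tau$ in $K^N$ along which $\Phi$ is constant. The $f_i$ separate orbits, so the curve $P_\Gamma(\rho_\tau)\in K^E$ stays in one $K^V$-orbit. This orbit is a compact embedded submanifold, so $d_\rho P_\Gamma(u)$ is tangent to it. By \eqref{eq:conormal}, every cycle on $\Gamma$ vanishes on $d_\rho P_\Gamma(u)$. In other words, $H_S=H_\Gamma$ vanishes on $u$.
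\end{proof}

Only $\rho$ has to be generic here. Its image $P_\Gamma(\rho)$ may be a special point of $K^E$, which is why we need no information about the holonomy on $S$.

\subsection{Cycles in the complement of a graph}

\begin{lemma}\label{lem:dual}
If $\Gamma$ is a finite graph embedded in the interior of $\Sigma$, then $H_\Gamma^\perp=H_{\Sigma\setminus\Gamma}$ for every $\rho$.
\end{lemma}

\begin{proof}
Disjoint cycles have intersection number zero, so $H_{\Sigma\setminus\Gamma}\subset H_\Gamma^\perp$. Conversely, represent a class in $H_\Gamma^\perp$ by a cycle $c$ which misses the vertices of $\Gamma$ and is transverse to its edges. The functional $a\mapsto a\cdot c$ on cellular $1$-chains of $\Gamma$ vanishes on $\ker\pa$, so it factors through $\pa$:
\[
a\cdot c=\sum_v\big((\pa a)_v,X_v\big)\qquad\text{for some }X_v\in\fg.
\]
A small circle around $v$, suitably oriented and carrying the flat section that extends $X_v$, is a boundary. Its intersection number with $a$ is $((\pa a)_v,X_v)$. After subtracting these circles from $c$, we have $a\cdot c=0$ for \emph{all} cellular chains $a$.

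For each edge $e$ choose a short arc $e^\perp$ which meets $\Gamma$ once, crossing $e$ at a point $p_e$. Slide every crossing of $c$ with $e$ along $e$ until it runs through $e^\perp$. This changes neither the class of $c$ nor the numbers $a\cdot c$. Collecting terms, we get
\[
c=c'+\sum_e e^\perp\otimes\eta_e,
\]
where $c'$ is a chain in $\Sigma\setminus\Gamma$. Now $0=(e\otimes\xi)\cdot c=\pm(\xi(p_e),\eta_e(p_e))$ for every $\xi$. So all $\eta_e$ vanish, and $c=c'$.
\end{proof}

\subsection{The proof of Theorem \ref{th:main}}\label{sec:Proof}

\begin{proof}
The algebras \eqref{eq:four} are finitely generated by \eqref{eq:AS} and (K2). They are nested because $C$ can be pushed off itself. A graph in $\Sigma$ can be pushed off $\pa\Sigma$, and a graph in $\Sigma\setminus C$ can be pushed off $C\cup\pa\Sigma$, so \eqref{eq:bracket} gives $\{Z,A\}=\{B,J\}=0$. Applied to two graphs in general position in $\Sigma\setminus C$, it also gives $\{J,J\}\subset J$. Thus $Z$, $B$ and $J$ are Poisson subalgebras.

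It remains to prove \eqref{eq:balance}. By (K1) there is a point $\rho\in K^N$ which is regular for all four algebras and at which the bracket has its maximal rank $2n$, since each of these five conditions defines a nonempty Zariski open subset of $G^N$. By Lemma \ref{lem:span}, the dimensions of $Z\subset B\subset J\subset A$ are those of the vector spaces
\[
H_{\pa\Sigma}\subset H_{C\cup\pa\Sigma}\subset H_{\Sigma\setminus C}\subset H.
\]
Moreover $d_\rho A=H$, so by Lemma \ref{lem:bracket} the intersection form on $H$ has rank $2n$.

Lemma \ref{lem:dual} for $\Gamma=\Gamma_0$ shows that the kernel of this form is $H_{\Sigma\setminus\Gamma_0}=H_{\pa\Sigma}$. Hence $H/H_{\pa\Sigma}$ is a symplectic vector space of dimension
\[
2n=\dim A-\dim Z.
\]
Since $H_{C\cup\pa\Sigma}=H_C+H_{\pa\Sigma}$, Lemma \ref{lem:dual} for $\Gamma=C$ shows that $H_{\Sigma\setminus C}/H_{\pa\Sigma}$ is the orthogonal complement of $H_{C\cup\pa\Sigma}/H_{\pa\Sigma}$ in this space. Hence
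\[
(\dim B-\dim Z)+(\dim J-\dim Z)=2n.\qedhere
\]
\end{proof}

\section{The Number of Hamiltonians}\label{sec:Count}

The individual dimensions played no part in the proof, but Lemma \ref{lem:span} recovers them as well. Let $r$ be the rank of $G$.

\begin{proposition}
If no component of $\Sigma\setminus C$ is a disc or an annulus, then $\dim Z=br$, $\dim B=(b+k)r$ and $\dim J=\dim A-kr$.
\end{proposition}

\begin{proof}
The circles of $C\cup\pa\Sigma$ are noncontractible, and the fundamental groups of the components of $\Sigma\setminus C$ are nonabelian free subgroups of $\pi_1(\Sigma)$. Consider two conditions on $\rho$: the holonomy of each circle has a fixed space in $\fg$ of the least possible dimension $r$, and none of these subgroups fixes a nonzero vector of $\fg$. Both are Zariski open.

To satisfy them, embed $\pi_1(\Sigma)$ in $SU(2)$ and compose with the principal homomorphism $SL_2\to G$, under which $\fg$ is a sum of $r$ nontrivial irreducible modules of odd dimension \cite{Kos}. An element of infinite order in $SU(2)$ fixes exactly a line in each summand, and a nonabelian free subgroup is dense in $SU(2)$.

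We may therefore impose both conditions on the point $\rho$ of section \ref{sec:Proof}. Then each circle contributes $r$ to the dimension of $H_1(C\cup\pa\Sigma;\fg_\rho)$. This space injects into $H$, because $H_2(\Sigma,C\cup\pa\Sigma;\fg_\rho)\simeq H^0(\Sigma\setminus C;\fg_\rho)=0$. Lemma \ref{lem:span} gives $\dim Z$ and $\dim B$, and \eqref{eq:balance} gives $\dim J$.
\end{proof}

\section{Conclusion}

The proof of Theorem \ref{th:main} applies without change to a connected reductive group with a nondegenerate invariant symmetric form on its Lie algebra. The assumption that $C$ consists of curves was needed only for the inclusion $B\subset J$ and the resulting commutativity of $B$. For any finite graph $\Gamma$ embedded in the interior of $\Sigma$, the same argument shows that $A_{\Gamma\cup\pa\Sigma}$ and $A_{\Sigma\setminus\Gamma}$ Poisson commute with each other and satisfy \eqref{eq:balance}.

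Like the theorem itself, the argument concerns generic boundary holonomies. It does not address the extension to all boundary conjugacy classes proposed in \cite{AR}.

\end{document}
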